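\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Exceptional Set for Binary Egyptian Fractions]
{The Exceptional Set for Binary Egyptian Fractions, Uniformly in the Numerator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_a(N)$ be the number of $n\le N$ for which $a/n$ is not a sum of two unit fractions. For fixed $a$, Huang and Vaughan gave an asymptotic formula whose shape depends on an integer $m=m(a)$. For each $m$ we find the asymptotic behaviour of $E_a(N)$ for numerators of every size. Their formula persists up to an explicit and optimal power of $\log N$, which is $(\log N)^{0.2050\ldots}$ when $m=1$. Beyond that point a second main term takes over, and the exceptional set passes from density $0$ to density $1$ near $a=(\log N)^{\log3}$. We also determine $E_a(N)$ up to a factor $(\log N)^{o(1)}$ for all $a\ge3$, with no condition on $m$.
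\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\noindent For a positive integer $a$, let $\E_a$ be the set of $n$ for which
\[
\frac an=\frac1x+\frac1y
\]
has no solution in positive integers, and let $E_a(N)$ count its members up to $N$. Put $m(a)=1$ if $4\mid a$. Otherwise let $m(a)$ be the largest $m$ such that all odd prime factors of $a$ are $1$ modulo $2^m$, with $m(1)=m(2)=\infty$. We write
\[
L=\log\log N,\qquad M=2^m,\qquad t=M/2-1 .
\]
Hofmeister and Stoll \cite{HS} showed that $\E_a$ has density $0$. Huang and Vaughan \cite{HV} proved that, for fixed $a\ge3$ and $m=m(a)$,
\begin{equation}\label{HV}
E_a(N)\sim C(a)\frac{NL^t}{(\log N)^{1-1/M}}
\end{equation}
with a positive constant $C(a)$, which they did not evaluate. Formulae of this kind for integers with no divisor in a fixed progression are due to Banks, Friedlander and Luca \cite{BFL} and to Narkiewicz and Radziejewski \cite{NR}. There too the modulus is fixed. For growing moduli, Erd\H os \cite{Er} and Erd\H os and Hall \cite{EH1} located the point at which the divisors of a typical integer cease to meet every reduced class. Upper bounds uniform in the numerator are known for sums of three unit fractions \cite{PW,Tr}. We know of no version of \eqref{HV} in which $a$ may grow with $N$.

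When $a$ grows there is a second reason for $n$ to be exceptional: it may have too few divisors. Let $a'/n'$ be the fraction $a/n$ in lowest terms, and put
\[
\lambda_a(n)=\frac{\tau(n'^2)}{2\phi(a')},\qquad S_a(N)=\sum_{n\le N}e^{-\lambda_a(n)}.
\]
One may think of $\lambda_a(n)$ as the expected number of unordered solutions. Let $\KK_b$ be the set of subgroups of $(\Z/b\Z)^*$ of index $M$ which do not contain $-1$, and define
\begin{equation}\label{Ca}
C(a)=\frac{\lceil M/4\rceil(2/M)^t}{\Gamma(1/M)\,t!}\sum_{b\mid a}\frac ba\sum_{K\in\KK_b}\SG_K,
\qquad
\SG_K=\prod_p\Big(1-\frac1p\Big)^{1/M-1_K(p)} .
\end{equation}
Products over primes are taken in increasing order.

\begin{thm}\label{t1}
Fix $m\ge1$ and $\eps>0$. For each $a$ with $m(a)=m$ there is a polynomial $P_a$ of degree $t$ such that, uniformly for those $a$ with $a\le(\log N)^3$,
\begin{equation}\label{main}
E_a(N)=\frac{NP_a(L)}{(\log N)^{1-1/M}}+(1+o(1))S_a(N)+O\Big(\frac N{(\log N)^{1-1/(2M)-\eps}}\Big).
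\end{equation}
In the same range $P_a(L)\sim C(a)L^t$ and $C(a)=(\log N)^{o(1)}$, so that
\begin{equation}\label{two}
E_a(N)\sim C(a)\frac{NL^t}{(\log N)^{1-1/M}}+S_a(N).
\end{equation}
Uniformly for $a\le(\log N)^3$ with $m(a)>m$, formula \eqref{main} holds with its first term deleted. Uniformly for all $a>(\log N)^3$ we have $E_a(N)\sim N$.
\end{thm}

To describe the new term, define $\kappa=\kappa(a,N)$ and $Q$ by
\[
3^{\kappa L}=2\phi(a),\qquad
Q(x)=\begin{cases}x\log x-x+1,&0\le x\le1,\\0,&x\ge1.\end{cases}
\]
We shall see that, uniformly for $a\le(\log N)^3$,
\begin{equation}\label{Ssize}
S_a(N)=N(\log N)^{-Q(\kappa)+o(1)} .
\end{equation}
For fixed $a$ the sum $S_a(N)$ is therefore absorbed by the error term, and \eqref{main} refines \eqref{HV} by a power of $\log N$. For larger $a$ it can be evaluated. The function $F_a(n)=2\phi(a)\lambda_a(n)$ is multiplicative, and we put
\[
H_a(w)=\prod_p\Big(1-\frac1p\Big)^{3^{-w}}\sum_{j\ge0}\frac{F_a(p^j)^{-w}}{p^j}\qquad(\Re w\ge0).
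\]

\begin{thm}\label{t2}
Fix $\eps>0$, and let $w_j=(\log(1/\kappa)+2\pi ij)/\log3$. Uniformly for $\eps\le\kappa\le1-\eps$,
\[
S_a(N)=\frac{N}{(\log N)^{Q(\kappa)}}\cdot\frac{1+O(L^{-1/3})}{\sqrt{2\pi\kappa L}\;\Gamma(\kappa)\log3}\sum_{j\in\Z}\Gamma(w_j)H_a(w_j)e^{2\pi ij\kappa L}.
\]
\end{thm}

Define $\alpha_m$ by $Q(\alpha_m/\log3)=1-2^{-m}$. Thus $\alpha_1=0.2050\ldots$ and $\alpha_2=0.0743\ldots$. Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{t3}
\begin{enumerate}[(i)]
\item Fix $m$ and $\eps>0$, and let $m(a)=m$. Then \eqref{HV} holds uniformly for $a\le(\log N)^{\alpha_m-\eps}$. For $(\log N)^{\alpha_m+\eps}\le a\le(\log N)^3$ we have $E_a(N)\sim S_a(N)$, and this exceeds the right side of \eqref{HV} by a power of $\log N$.
\item Uniformly for all $a\ge3$,
\[
E_a(N)=N(\log N)^{-\min(1-2^{-m(a)},\,Q(\kappa))+o(1)} .
\]
\item Uniformly for all $a\ge3$, we have $E_a(N)/N=\Phi\big((\kappa-1)\sqrt L\big)+o(1)$.
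\end{enumerate}
\end{thm}

By \eqref{Ssize}, Theorem \ref{t1} gives an asymptotic formula unless both $m(a)\to\infty$ and $a=(\log N)^{o(1)}$. In that remaining case we do not obtain one, but we can prove the following.

\begin{thm}\label{t4}
For large $N$ and all $3\le a\le\log N$,
\[
\log\frac{E_a(N)\log N}{N}\asymp\frac L{2^{m(a)}}+\sqrt L+\log a\,\log\frac{2L}{\log a}.
\]
Moreover, \eqref{two} with $m=m(a)$ does not hold uniformly in $m$.
\end{thm}

Section \ref{s2} studies signed sums of random elements of a finite abelian group. Its main result, Lemma \ref{periodic}, replaces the argument of \cite{HV}, which needs $\phi(a)$ prime factors in each of many classes. Section \ref{s3} passes from primes to random group elements and collects the mean values that we need. Theorem \ref{t1} is proved in Section \ref{s4}, and the other theorems in Sections \ref{s5} and \ref{s6}.

Several ideas are borrowed. The random model goes back to Erd\H os and R\'enyi \cite{ER} and Erd\H os \cite{Er}. Lemma \ref{poisson} adapts the moment calculations for subset sums of Erd\H os and Hall \cite{EH2} and Ma and Tang \cite{MT}. The function $\partial_D$ below is that of Erd\H os and Heilbronn \cite{EHe}. The greedy selections in Lemma \ref{periodic} and Section \ref{s6} are in the spirit of Kleitman and Winston \cite{KW}. Repeated use of the Siegel--Walfisz theorem, as in Lemma \ref{transfer}, occurs for example in \cite{PS}.

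The letter $p$ always denotes a prime, and $o(1)$ refers to $N\to\infty$. Implied constants may depend on parameters declared to be fixed, but never on $a$, $b$ or $N$. They are in general ineffective.

\section{The Structure of the Exceptional Set}\label{s2}

\subsection{Preliminary lemmata}
Let $G_b=(\Z/b\Z)^*$. For $(n,b)=1$ put
\[
\D(n)=\{uv^{-1}\bmod b:\ uv\mid n\}\subseteq G_b ,
\]
so that $\D(n_1n_2)=\D(n_1)\D(n_2)$. Let $E_b^*(N)$ and $S_b^*(N)$ be defined like $E_b(N)$ and $S_b(N)$, but with $n$ restricted to be coprime to $b$. Sorting $n$ according to $d=(n,a)$ gives
\begin{equation}\label{gcd}
E_a(N)=\sum_{d\mid a}E^*_{a/d}(N/d),\qquad S_a(N)=\sum_{d\mid a}S^*_{a/d}(N/d).
\end{equation}
Note that $m(b)\ge m(a)$ when $b\mid a$. We quote Lemmas 2.2 and 2.4 of \cite{HV}.

\begin{lem}\label{quoted}
\begin{enumerate}[(i)]
\item An integer $n$ coprime to $b$ lies in $\E_b$ if and only if $-1\notin\D(n)$.
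\item Let $e_1,\dots,e_k$ be non-zero elements of $\Z/M\Z$. If no sum $\sum\delta_ie_i$ with $\delta_i\in\{0,\pm1\}$ equals $M/2$, then $k\le t$. When $k=t$, no such sum equals $M/2$ if and only if there is an odd $e$ with $e_i=\pm e$ for all $i$.
\end{enumerate}
\end{lem}

\begin{lem}\label{index}
Let $b\ge3$ and $M=2^{m(b)}$. Every subgroup of $G_b$ which omits $-1$ has index divisible by $M$. The set $\KK_b$ is non-empty, and $G_b/K$ is cyclic for each $K\in\KK_b$.
\end{lem}

\begin{proof}
A subgroup omitting $-1$ is annihilated by an odd character. So it suffices to show that every odd character $\chi$ has order divisible by $M$, and that one has order $M$. This is clear if $4\mid b$. Otherwise $-1=x^{M/2}$ for some $x\in G_b$, and then $\chi(x)$ has order $M$. If $p\mid b$ and $2^{m(b)}\|\,p-1$, a character of order $M$ modulo $p$ is odd.
\end{proof}

For $K\in\KK_b$, let $\B_K$ be the set of $n$ coprime to $b$ with $-1\notin K\D(n)$. By Lemma \ref{quoted}, every such $n$ lies in $\E_b$ and has at most $t$ prime factors outside $K$, counted with multiplicity.

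\begin{lem}\label{stab}
Let $K$ be the stabiliser of $\D(n)$ in $G_b$. Then $K\subseteq\D(n)$, and fewer than $[G_b:K]$ prime factors of $n$, counted with multiplicity, lie outside $K$.
\end{lem}

\begin{proof}
The first claim holds because $1\in\D(n)$. Let $p_1,\dots,p_j$ be the prime factors outside $K$, so that $\D(n)=K\D(p_1\cdots p_j)$. If $K\D(p_1\cdots p_i)=K\D(p_1\cdots p_{i-1})$, then $p_i$ stabilises this set, and hence stabilises $\D(n)$. This is impossible. So each $p_i$ adds at least one coset of $K$.
\end{proof}

\subsection{Long random sequences}
In the rest of this section $G$ is a finite abelian group, written additively and generated by $r$ elements. The elements $g_1,\dots,g_k$ are independent and uniformly distributed in $G$. For $T\subseteq[k]=\{1,\dots,k\}$ put
\[
D_T=\Big\{\sum_{i\in T}\delta_ig_i:\ \delta_i\in\{0,\pm1\}\Big\}.
\]
For $D\subseteq G$ let $\partial_D(g)=|(D+g)\setminus D|$. This is an even, subadditive function of $g$. Since $\sum_g|D\cap(D+g)|=|D|^2$, we have
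\begin{equation}\label{markov}
\#\{g:|D\cap(D+g)|>\mu|D|\}\le|D|/\mu\qquad(\mu>0).
\end{equation}
The same identity, applied in each coset $C$ of a subgroup $K$, gives
\begin{equation}\label{mean}
\frac1{|K|}\sum_{g\in K}\partial_D(g)=\sum_C|D\cap C|\Big(1-\frac{|D\cap C|}{|K|}\Big).
\end{equation}
If $0\in B=-B$ and $jB$ is the $j$-fold sumset, then
\begin{equation}\label{ball}
jB=\langle B\rangle\quad\text{or}\quad|jB|\ge j|B|/3 .
\end{equation}
Indeed, if $jB\ne\langle B\rangle$, choose $x_i$ of word length exactly $3i$ with respect to $B$, for $0\le i\le(j-1)/3$. The sets $x_i+B$ are disjoint and lie in $jB$.

\begin{lem}\label{periodic}
Given $0<\xi<1$ and $A\ge1$, there are $c_1>0$ and $h_0$ with the following property. Suppose that $r+1\le c_1k$ and $|G|\le3^{(1-\xi)k}$. Then, with probability at least $1-e^{-Ak}$, the set $D_{[k]}$ is a union of cosets of a subgroup of index at most $h_0$.
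\end{lem}

\begin{proof}
Put $\ell=\lceil\xi k/10\rceil$ and fix an integer $h\ge(3e^A)^{10/\xi}$. We take $c_1$ sufficiently small, so that $k$ is large and $r/k$ is small. Call a set \emph{thin} if it has at most $|G|/h$ elements. Let
\[
\Delta_T(g)=|D_T+\{0,\pm g\}|-|D_T|\ge\partial_{D_T}(g).
\]
The sets $\{g:\Delta_T(g)<\gamma\}$ are nested. Let $B_T$ be the largest thin one. It depends only on the $g_i$ with $i\in T$. Hence the probability that there are disjoint $T,U\subseteq[k]$ with $|U|=\ell$ and $g_i\in B_T$ for all $i\in U$ is at most $3^kh^{-\ell}\le e^{-Ak}$. We assume that there are no such sets. Then:

\smallskip
$(*)$ \emph{If $\{g:\Delta_T(g)<\gamma\}$ is thin, then among any $\ell$ indices outside $T$ there is an $i$ with $\Delta_T(g_i)\ge\gamma$.}

\smallskip
The rest of the proof is deterministic. We enlarge $T$ one index at a time, and write $D=D_T$.

\emph{Step 1. Every $I\subseteq[k]$ with $|I|\ge k-6\ell$ contains a set $T$ with $|T|\le k-7\ell$ and $|D_T|\ge|G|/(2h)$.} Start with $T=\emptyset$. We have
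\[
\Delta_T(g)\ge2|D|-2|D\cap(D+g)|-|D\cap(D+2g)| .
\]
Doubling is at most $2^r$-to-one, so the subtracted terms sum over $g$ to at most $(2+2^r)|D|^2$. Thus $\{g:\Delta_T(g)<(2-\xi/4)|D|\}$ is thin as long as
\[
|D|\le\frac{\xi|G|}{4h(2+2^r)} .
\]
While this holds, $(*)$ lets us multiply $|D|$ by at least $3-\xi/4\ge3^{1-\xi/10}$. This phase lasts at most $1+(1-0.9\xi)k$ steps. Next, by \eqref{markov}, the set $\{g:\Delta_T(g)<|D|/2\}$ is thin while $|D|\le|G|/(2h)$. So $O_{\xi,h}(r+1)$ further steps, each multiplying $|D|$ by at least $3/2$, reach the required size. The total number of steps is at most $(1-0.8\xi)k\le k-7\ell$. In particular $\ell$ unused indices of $I$ were always available.

\emph{Step 2. Choice of the subgroup.} Let $\ell'=\lfloor\ell/\log_2(4h)\rfloor$, where $\log_2$ is the logarithm to base $2$. Start with $I=[k]$. If deleting at most $\ell'$ indices from $I$ makes $\langle g_i:i\in I\rangle$ smaller, delete them, and repeat. Each deletion at least doubles the index of this subgroup. By Step 1 the index is at most $2h$ whenever $|I|\ge k-\ell$. So the process stops with $|I|\ge k-\ell$ and with a subgroup $K=\langle g_i:i\in I\rangle$ of index at most $2h$. This subgroup is still generated after any $\ell'$ further deletions.

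Put $\mu=e^{-20/\xi}$, $\theta=\mu/(8h^3)$ and $K_0=\{h!\,g:g\in K\}$. Since $|K/K_0|\le(h!)^r$, any generating set of $K$ contains at most $r\log_2h!$ elements which generate $K/K_0$. Hence we can choose successively $\lceil1/\theta\rceil$ disjoint sets $J_\nu\subseteq I$, of total size at most $\ell'$, each of which indexes a generating set of $K/K_0$. Let $I'=I\setminus\bigcup J_\nu$, so that $|I'|\ge k-2\ell$, and take $T\subseteq I'$ as in Step 1. Each of the next two steps uses at most $\ell$ indices, all from $I$. So $D\subseteq K$ throughout, and $I'$ always has $\ell$ unused indices. Write $C=K\setminus D$.

\emph{Step 3. Filling most of $K$.} Suppose that $|C|>\mu|G|/h$. We show that $|D|$ can be increased by at least $\theta|G|$. This can happen fewer than $1/\theta$ times, so we may assume that some $J_\nu$ is still untouched. Let $B=\{g:\partial_D(g)<\theta|G|\}$. If $B$ is thin, apply $(*)$.

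Otherwise $K'=\langle B\rangle$ has index less than $h$, and $K'=(3h)B$ by \eqref{ball}. Also $K'\subseteq K$, because $\partial_D(g)=|D|$ for $g\notin K$. By subadditivity $\partial_D<3h\theta|G|$ on $K'$. By \eqref{mean}, the mean of $\partial_D$ on $K$ is
\[
\frac{|D||C|}{|K|}>\frac{\mu|G|}{2h^2}>3h\theta|G| .
\]
Hence $K_0\subseteq K'\subsetneq K$. So some $i\in J_\nu$ has $g_i\notin K'$. Then $g_i\notin B$, and we add $i$ to $T$.

\emph{Step 4. Filling the rest.} Now $|C|\le\mu|G|/h\le|K|/2$. For $g\in K$ we have $\partial_D(g)=|C|-|C\cap(C+g)|$, and for $g\notin K$ we have $\partial_D(g)=|D|\ge|C|$. By \eqref{markov}, the set $\{g:\Delta_T(g)<(1-\mu)|C|\}$ has at most $|C|/\mu$ elements, and so it is thin. By $(*)$ we can replace $C$ by a set of size at most $\mu|C|$. After at most $1+(\xi/20)\log|G|\le\ell$ such steps, $C$ is empty.

We now have $D_T=K$. Hence $D_{[k]}=K+D_{[k]\setminus T}$, and the lemma follows with $h_0=2h$.
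\end{proof}

\subsection{Sequences of critical length}
Let $X=-X$ be a non-empty subset of $G\setminus\{0\}$, and put $\lambda=3^k|X|/(2|G|)$. Let $R$ be the number of pairs $\pm\boldsymbol\delta$, with $\boldsymbol\delta\in\{0,\pm1\}^k$, such that $\sum\delta_ig_i\in X$. Then $R=0$ if and only if $D_{[k]}$ misses $X$. Since $\EE R\le\lambda$,
\begin{equation}\label{first}
\PP(R=0)\ge1-\lambda .
\end{equation}

\begin{lem}\label{poisson}
Given an integer $s\ge1$ and $\eta>0$, there is $c_2>0$ such that, if $r+1\le c_2k$ and $\lambda\le e^{c_2k}$, then
\[
|\PP(R=0)-e^{-\lambda}|\le\eta\min(1,\lambda^{-s}).
\]
\end{lem}

\begin{proof}
We first show that, if $c_2$ is small in terms of $j$, then
\begin{equation}\label{factorial}
\EE\,R(R-1)\cdots(R-j+1)=\lambda^j+O_j(e^{-k/3^{j+1}}).
\end{equation}
The left side is $2^{-j}\sum_V\PP(V\mathbf g\in X^j)$. Here $V$ runs over the $j\times k$ matrices with entries in $\{0,\pm1\}$ whose rows are non-zero and distinct up to sign. Call $V$ \emph{full} if all $3^j$ possible columns occur. A full matrix automatically satisfies the conditions on the rows, and $V\mathbf g$ is then uniform on $G^j$. So the full matrices contribute $\lambda^j(1+O_j(e^{-k/3^j}))$.

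Suppose that $V$ has rank $i$ over $\mathbb Q$ and is not full. Choose $i$ independent rows. Each column is determined by its entries in these rows. If all $3^i$ patterns occurred, any further row would be given by a linear form mapping $\{0,\pm1\}^i$ into $\{0,\pm1\}$. It would then be zero or, up to sign, a chosen row. So there would be no further rows, and $V$ would be full. Thus $V$ has at most $3^i-1$ distinct columns, and there are $O_j(3^{ik}e^{-k/3^j})$ such matrices.

Each of them has a non-singular $i\times i$ submatrix. Its determinant is at most $j!$ in absolute value, so its kernel on $G^i$ has at most $(j!)^{rj}$ elements. Conditioning on the other coordinates of $\mathbf g$ gives $\PP(V\mathbf g\in X^j)\le(j!)^{rj}(|X|/|G|)^i$. The total error is $O_j((j!)^{rj}(1+\lambda)^je^{-k/3^j})$, which proves \eqref{factorial}.

By \eqref{factorial}, for small $c_2$ the moment $\EE(R-\lambda)^{2s+2}$ differs by $O_s(1)$ from the corresponding moment of a Poisson variable of mean $\lambda$. The latter is $O_s(\lambda^{s+1})$ when $\lambda\ge1$. Hence $\PP(R=0)\ll_s\lambda^{-s-1}$, which proves the lemma for $\lambda\ge\lambda_0(s,\eta)$. For $\lambda\le\lambda_0$ it follows from \eqref{factorial} and the Bonferroni inequalities, truncated at a point depending only on $s$ and $\eta$.
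\end{proof}

\section{The Analytic Inputs}\label{s3}

\noindent In this section and the next, $b\le(\log N)^4$ and $G=G_b$. This group is generated by $r=\omega(b)+1=o(L)$ elements, and $b/\phi(b)\ll\log L$. A subgroup of index at most $h$ is determined by a list of $h$ characters of order dividing $h!$. So for fixed $h$,
\begin{equation}\label{subgroups}
\#\{K:[G:K]\le h\}\le(h!)^{rh}=(\log N)^{o(1)} .
\end{equation}

Let $y$ satisfy $L^3\le\log y\le\log N$ and $b\le(\log y)^A$, with $A$ fixed. For instance $y=\exp((\log N)^\delta)$ is admissible for any fixed $0<\delta<1$. The Siegel--Walfisz theorem gives
\begin{equation}\label{SW}
\sum_{g\in G}\Big|\pi(z;b,g)-\frac{\pi(z)}{\phi(b)}\Big|\ll\frac z{(\log z)^2(\log N)^{15}}\qquad(z\ge y).
\end{equation}
Hence, if $f$ is a function on $G$ with $|f|\le1$ and mean $\varrho$, then
\begin{equation}\label{tail}
\sum_{y<p\le z}\frac{f(p)-\varrho}p\ll(\log N)^{-15}.
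\end{equation}
Write $n=n_1p_1\cdots p_k$, where $n_1$ has no prime factor above $y$ and every $p_i$ exceeds $y$.

\begin{lem}\label{transfer}
Let $F(n_1;g_1,\dots,g_k)$ be defined for all $k\ge0$, symmetric in the $g_i\in G$, and of modulus at most $1$. Then
\[
\sum_{n\le N}F(n_1;p_1,\dots,p_k)=\sum_{n\le N}\EE F(n_1;g_1,\dots,g_k)+O\big(N(\log N)^{-10}\big),
\]
where on the right the $g_i$ are independent and uniform in $G$.
\end{lem}

\begin{proof}
Only $O(N/y)$ integers have a repeated $p_i$. So on both sides we may sum over $n_1$, $k$ and ordered $k$-tuples of primes, with weight $1/k!$. Replace the arguments $p_i$ of $F$ by $g_i$, one at a time. When the other variables are fixed, $p_i$ runs over an interval $(y,z]$, so \eqref{SW} applies. The total error is
\[
\ll\frac N{(\log N)^{15}}\sum_{n_1}\frac1{n_1}\sum_{k\ge1}\frac k{k!}\Big(\sum_{y<p\le N}\frac1p\Big)^{k-1}\ll\frac N{(\log N)^{14}} .\qedhere
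\]
\end{proof}

We use two classical results. First, if $f$ is multiplicative and $0\le f\le1$, then by \cite[Theorem 01]{HT}
\begin{equation}\label{upper}
\sum_{n\le N}f(n)\ll\frac N{\log N}\exp\Big(\sum_{p\le N}\frac{f(p)}p\Big).
\end{equation}
If also $f(p)$ is a function on $G$ of mean $\varrho$ for $p\nmid b$, then by \eqref{tail} the right side is $N(\log N)^{\varrho-1+o(1)}$. Taking $f(n)=x^{\omega(n)}$ in \eqref{upper} gives, uniformly for $x>0$,
\begin{equation}\label{rankin}
\#\{n\le N:\omega(n)\le xL\}\ll N(\log N)^{-Q(x)} .
\end{equation}

The second result is Selberg's formula \cite[Theorem 7.18]{MV}. Suppose that $\sum f(n)n^{-w}=\zeta(w)^\varrho\sum\beta(n)n^{-w}$ with $|\varrho|\le R$, and that $\sum|\beta(n)|(\log3n)^{2R+1}/n\le B$. Then
\begin{equation}\label{selberg}
\sum_{n\le N}f(n)=N(\log N)^{\varrho-1}\Big(\frac1{\Gamma(\varrho)}\sum_n\frac{\beta(n)}n+O_R\Big(\frac B{\log N}\Big)\Big).
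\end{equation}

\begin{lem}\label{meanvalue}
Let $f$ be multiplicative with $|f|\le1$, and suppose that for $p\nmid b$ the value $f(p)$ is given by a function on $G$ of mean $\varrho$. Put $\SG(f)=\prod_p(1-1/p)^\varrho\sum_{j\ge0}f(p^j)p^{-j}$. Then for fixed $\eps>0$,
\[
\sum_{n\le N}f(n)=N(\log N)^{\varrho-1}\Big(\frac{\SG(f)}{\Gamma(\varrho)}+O\big((\log N)^{\eps-1}\big)\Big).
\]
\end{lem}

\begin{proof}
We may assume $\eps<1$. Take $\log y=(\log N)^{\eps/5}$. By Lemma \ref{transfer} we may replace $f(n)$ by $f(n_1)\varrho^k$. For this function $|\beta(p^j)|\le j+1$, and $\beta(p)=0$ when $p>y$. Hence $\sum|\beta(n)|n^{-1+1/\log y}\ll(\log y)^2$, and \eqref{selberg} holds with $R=1$ and $B\ll(\log y)^5$. By \eqref{tail}, the replacement changes $\SG(f)$ by a factor $1+O((\log N)^{-15})$.
\end{proof}

\begin{lem}\label{BK}
Fix $m$, and let $m(b)=m$ and $K\in\KK_b$. There is a polynomial $P_K$ of degree $t$, depending only on $b$ and $K$, such that
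\[
\#\{n\le N:n\in\B_K\}=\frac{NP_K(L)}{(\log N)^{1-1/M}}+O\Big(\frac N{\log N}\Big).
\]
Its leading coefficient is $\lceil M/4\rceil(2/M)^t\SG_K/(\Gamma(1/M)t!)$. For $j\ge1$ the coefficient of $L^{t-j}$ is $o(\SG_KL^j)$, and $\SG_K=(\log N)^{o(1)}$, uniformly in $b$ and $K$.
\end{lem}

\begin{proof}
Identify $G/K$ with $\Z/M\Z$, so that $-1$ corresponds to $M/2$. Let $z_0=1$ and $|z_1|,\dots,|z_{M-1}|\le1/2$. Let $f$ be completely multiplicative, with $f(p)=z_j$ for $p$ in class $j$ and $f(p)=0$ for $p\mid b$. Then $\varrho=M^{-1}\sum_{j\ge0}z_j$ and
\[
\SG(f)=\SG_K\exp\Big(\sum_{j\ge1}\beta_jz_j+\psi(\mathbf z)\Big),\qquad
\beta_j=\sum_p\Big(\frac{1_{p\text{ in class }j}}p+\frac{\log(1-1/p)}M\Big).
\]
Here $\psi$ is holomorphic and bounded, and $\psi(\mathbf0)=0$. Applying \eqref{tail} with $\log y=(\log N)^\delta$, for arbitrarily small $\delta$, shows that $\beta_j$ and $\log\SG_K$ are $o(L)$.

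Whether $n\in\B_K$ depends only on the numbers $\nu_j$ of prime factors of $n$ in the classes $j\ne0$, and it requires $|\boldsymbol\nu|=\sum\nu_j\le t$. The number of $n\le N$ with given $\boldsymbol\nu$ is the coefficient of $\mathbf z^{\boldsymbol\nu}$ in $\sum_{n\le N}f(n)$. Apply Lemma \ref{meanvalue} and Cauchy's formula on $|z_j|=1/4$. Up to $O(N/\log N)$, this number is $\SG_KN(\log N)^{1/M-1}$ times the coefficient of $\mathbf z^{\boldsymbol\nu}$ in
\[
\exp\Big(\sum_{j\ge1}(L/M+\beta_j)z_j\Big)\frac{e^{\psi(\mathbf z)}}{\Gamma(\varrho)} .
\]
That coefficient is a polynomial in $L$ with leading term $(L/M)^{|\boldsymbol\nu|}/(\Gamma(1/M)\prod\nu_j!)$. Its $i$th coefficient from the top is $o(L^i)$ for $i\ge1$. If $m\ge2$, then by Lemma \ref{quoted}(ii) the admissible $\boldsymbol\nu$ with $|\boldsymbol\nu|=t$ are those supported on one of the $M/4$ pairs $\pm e$ with $e$ odd. For each pair, $\sum1/\prod\nu_j!=2^t/t!$. If $m=1$, only $\boldsymbol\nu=\mathbf0$ occurs.
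\end{proof}

\begin{lem}\label{Slemma}
Fix $0<c<1/4$ and an integer $s$ with $3^{-s}\le c/4$. If $\kappa=\kappa(b,N)\ge c$, then
\[
S_b^*(N)\gg\frac{\phi(b)}b\frac N{(\log N)^{Q(\kappa)}\sqrt L}
\quad\text{and}\quad
\sum_{\substack{n\le N\\(n,b)=1}}\min(1,\lambda_b(n)^{-s})\ll S_b^*(N).
\]
\end{lem}

\begin{proof}
Let $\pi_k$ count the $n\le N$ coprime to $b$ with $\omega(n)=k$, and let $\pi_k'$ count the squarefree ones. We claim that
\begin{equation}\label{local}
\pi_k\asymp\pi_k'\asymp\Big(\frac{\phi(b)}b\Big)^{k/L}\frac N{\log N}\frac{L^k}{k!}\qquad(cL/2\le k\le2L).
\end{equation}
Apply \eqref{selberg} with $R=2$ to $z^{\omega(n)}$, restricted to either set of integers. Here $\beta(p)=0$ for $p\nmid b$, so $B\ll e^{O(r)}$. For $|z|\le2$ the sum is therefore $N(\log N)^{z-1}(H(z)+O((\log N)^{-1/2}))$. The Euler product shows that $H$ is entire, that $H(z)\ll(\log L)^3$ for $|z|\le3$, and that $H(x)\asymp(\phi(b)/b)^x$ for $c/2\le x\le2$. Cauchy's formula on $|z|=k/L$ gives the count as
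\[
\frac N{\log N}\frac{L^k}{k!}\Big(H(k/L)+O\big((\log L)^3L^{-1/2}\big)\Big),
\]
and \eqref{local} follows.

For $(n,b)=1$ we have $\lambda_b(n)\ge3^{\omega(n)-\kappa L}$, with equality when $n$ is squarefree. So with $k_0=\lfloor\min(\kappa,1)L\rfloor$,
\[
S_b^*(N)\gg\sum_{cL/2\le k\le k_0}\pi_k .
\]
The term $k=k_0$ gives the first assertion. If $\kappa\ge1$, the terms with $k\ge L-\sqrt L$ give $S_b^*(N)\gg N\phi(b)/b$, and the second assertion follows.

Let $\kappa<1$. The $n$ with $\omega(n)<cL/2$ are negligible by \eqref{rankin}. Those with $\omega(n)>2L$ contribute at most $3^{-sL}N$. If $k_0<k_0+j\le2L$, then $\pi_{k_0+j}\ll c^{-j}\pi_{k_0}$ by \eqref{local}, and each $n$ counted has weight at most $3^{-s(j-1)}$. These terms sum to $O(\pi_{k_0})$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

\begin{lem}\label{coprime}
Fix $m\ge1$ and $\eps>0$, and put $Y=N(\log N)^{-1+1/(2M)+\eps}$. Uniformly for $b\le(\log N)^4$ with $m(b)\ge m$,
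\[
E_b^*(N)=\sum_{K\in\KK_b}\#\{n\le N:n\in\B_K\}+(1+o(1))S_b^*(N)+O(Y).
\]
\end{lem}

By Lemma \ref{index}, the sum over $K$ is empty when $m(b)>m$.

\begin{proof}
Choose $0<c<1/4$ with $Q(2c)>1-1/(2M)$, and then $s$ as in Lemma \ref{Slemma}. Let $\eta>0$. Take $\xi>0$ small in terms of $c,s,\eta$, then $\delta>0$ small in terms of $\xi$, and put $\log y=(\log N)^\delta$. We shall prove the formula with $S_b^*(N)$ in place of $(1+o(1))S_b^*(N)$, and with error
\[
O_m(\eta S_b^*(N))+o(S_b^*(N))+o(Y).
\]
This suffices, since $\eta$ is arbitrary. All $n$ below are at most $N$ and coprime to $b$, and $\kappa=\kappa(b,N)$.

Call $n=n_1p_1\cdots p_k$ \emph{regular} if the $p_i$ are distinct and
\[
\tau(n_1^2)\le(\log N)^{\xi/2},\qquad n_1\le U=\exp((\log y)^2).
\]
We have $\sum\tau(n_1^2)^j/n_1\ll_j(\log y)^{3^j}$ and $\sum n_1^{-1+1/\log y}\ll\log y$. Taking $j=\lceil30/\xi\rceil$ and $\delta\le3^{-j}$, we see that only $O(N(\log N)^{-10})$ integers are irregular. For regular $n$,
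\[
\lambda_b(n)=\frac{3^k\tau(n_1^2)}{2\phi(b)} .
\]
Call $n$ \emph{rich} if $\lambda_b(n)>(\log N)^\xi$, and \emph{poor} otherwise. Poor integers have $\omega(n)\le(\kappa+\xi)L$. Rich integers contribute $o(Y)$ to $S_b^*(N)$.

\emph{Rich integers.} If $n$ is regular and rich, then $3^k\ge\phi(b)(\log N)^{\xi/2}$. Since $\log\phi(b)\le4L$, this gives $k\ge\xi L/3$ and $|G|\le3^{(1-\xi/9)k}$. Apply Lemma \ref{periodic}, with $\xi/9$ in place of $\xi$ and $A=30/\xi$, and then Lemma \ref{transfer}. We find that, for all but $O(N(\log N)^{-10})$ rich integers, the stabiliser $K$ of $\D(n)$ has index at most $h_0$.

If such an $n$ lies in $\E_b$, then $-1\notin K$ by Lemma \ref{stab}. By Lemma \ref{index}, either $K\in\KK_b$ and $n\in\B_K$, or $[G:K]\ge2M$. In the second case $n$ has fewer than $h_0$ prime factors outside $K$. Similarly, an integer in $\B_K\cap\B_{K'}$, with $K\ne K'$, has at most $2t$ prime factors outside $K\cap K'$, whose index is at least $2M$.

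Now take any subgroup of index at least $2M$, and apply \eqref{upper} to the completely multiplicative function equal to $1$ at primes in the subgroup and to $\eps/2$ at other primes. It shows that at most $Y(\log N)^{-\eps/2+o(1)}$ integers have a bounded number of prime factors outside the subgroup. By \eqref{subgroups} we may sum over all the subgroups that occur. Since $\B_K\subseteq\E_b$, we conclude that
\begin{equation}\label{rich}
\#\{\text{rich }n\in\E_b\}=\sum_{K\in\KK_b}\#\{\text{rich }n\in\B_K\}+o(Y).
\end{equation}

\emph{Poor integers, when $\kappa\le c$.} By \eqref{rankin} there are $O(N(\log N)^{-Q(2c)})$ poor integers. This is $o(Y)$, even after multiplication by $|\KK_b|$. So $S_b^*(N)=o(Y)$, and \eqref{rich} completes the proof in this case.

\emph{Poor integers, when $\kappa>c$.} Now $b\gg(\log N)^c$. Put $z=\min(\kappa,1)$. Every poor $n$ has $z^{\omega(n)}\ge z^{zL}c^{\xi L}$. By Lemma \ref{Slemma},
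\begin{equation}\label{compare}
z^{-zL}c^{-\xi L}N(\log N)^{z-1}\le S_b^*(N)(\log N)^{\xi\log(1/c)+o(1)} .
\end{equation}
For $K\in\KK_b$, apply \eqref{upper} with $f(p^j)=z$ for $p\in K$ and $f(p^j)=\xi$ otherwise. On $\B_K$ we have $f(n)\ge\xi^tz^{\omega(n)}$. So the number of poor members of $\B_K$ is at most
\[
S_b^*(N)(\log N)^{-z/2+\xi+\xi\log(1/c)+o(1)} .
\]
Summed over $K$, this is $o(S_b^*(N))$. We may therefore delete the word ``rich'' on the right of \eqref{rich}. It remains to count the poor members of $\E_b$.

Call $n_1$ \emph{degenerate} if there are coprime $u>v\ge1$ with $uv\mid n_1^2$ and $u\equiv\pm v\pmod b$. In that case $u\ge b/2$. Write $u=u_1u_2^2$ and $v=v_1v_2^2$ with $u_1,v_1$ squarefree. Then $n_1=u_1u_2v_1v_2w$ for some integer $w$. One of $u_1,u_2$ is at least $(b/2)^{1/3}$, and once the other four variables are given it lies in at most $2^{r+1}$ classes modulo $b$. Hence, for small $\delta$,
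\[
\sum_{\substack{n_1\le U\\ n_1\text{ degenerate}}}\frac1{n_1}\ll2^r(\log U)^4\Big(b^{-1/3}+\frac{\log U}b\Big)\ll b^{-1/4}.
\]
Apply \eqref{upper}, with $f=z^\omega$, to the cofactor $n/n_1$, and use \eqref{compare}. The number of regular poor $n$ with degenerate $n_1$ is then at most
\[
b^{-1/4}S_b^*(N)(\log N)^{\xi\log(1/c)+o(1)}=o(S_b^*(N)).
\]

Let $n$ be regular and poor, with $n_1$ not degenerate. The set $X=(-1)\D(n_1)$ is closed under inversion, omits $1$, and has exactly $\tau(n_1^2)$ elements. Moreover $n\in\E_b$ if and only if $\D(p_1\cdots p_k)$ misses $X$. By Lemma \ref{transfer} we may replace the indicator of this event by the probability $\PP(R=0)$ of Section \ref{s2}, in which $\lambda=\lambda_b(n)$.

If $k\ge cL/2$, then $\lambda\le e^{\xi L}\le e^{c_2k}$ and Lemma \ref{poisson} applies. If $k<cL/2$, then $\lambda=o(1)$ and \eqref{first} applies. In both cases
\[
|\PP(R=0)-e^{-\lambda_b(n)}|\le\eta\min(1,\lambda_b(n)^{-s}).
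\]
We sum over $n$ and use Lemma \ref{Slemma}. The number of poor members of $\E_b$ is thus $(1+O_m(\eta)+o(1))S_b^*(N)+o(Y)$, as required.
\end{proof}

Let $a\le(\log N)^3$ and $m(a)\ge m$. In \eqref{gcd}, apply Lemmas \ref{coprime} and \ref{BK} with $b=a/d$, with $N/d$ in place of $N$, and with $\eps/2$ in place of $\eps$. We have $\log(N/d)=\log N+O(L)$ and $\sum_{d\mid a}1/d\ll L$. Together with \eqref{subgroups}, this gives \eqref{main} with
\[
P_a=\sum_{b\mid a}\frac ba\sum_{K\in\KK_b}P_K .
\]
If $m(a)>m$, every $\KK_b$ is empty. If $m(a)=m$, then $\KK_a$ is non-empty. All the leading coefficients are positive, so Lemma \ref{BK} and \eqref{subgroups} give $P_a(L)\sim C(a)L^t$ and $C(a)=(\log N)^{o(1)}$.

Finally let $a>(\log N)^3$. Suppose that $n\notin\E_a$, and put $d=(n,a)$ and $b=a/d$. Then $duv\mid n$ for some $u\ge v$ with $b\mid u+v$, and so $u\ge b/2$. Therefore
\[
N-E_a(N)\ll\sum_{d\mid a}\frac Nd\cdot\frac{(\log N)^2}{a/d}=\frac{N\tau(a)(\log N)^2}a=o(N).
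\]
This proves Theorem \ref{t1}.

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\sigma=w_0$. Mellin inversion gives
\[
S_a(N)=\frac1{2\pi i}\int_{(\sigma)}\Gamma(w)(2\phi(a))^w\sum_{n\le N}F_a(n)^{-w}\,dw .
\]
We have $F_a\ge1$, and $F_a(p)=3$ for $p\nmid a$. So Lemma \ref{meanvalue} applies with $\varrho=3^{-w}$. Put $w=\sigma+i\theta/\log3$. Then $3^{-w}=\kappa e^{-i\theta}$ and $(2\phi(a))^w=\kappa^{-\kappa L}e^{i\kappa L\theta}$, and we obtain
\[
\frac{S_a(N)(\log N)^{Q(\kappa)}}N=\frac1{2\pi\log3}\int_{-\infty}^\infty\frac{\Gamma(w)H_a(w)}{\Gamma(3^{-w})}e^{\kappa L(e^{-i\theta}-1+i\theta)}d\theta+O\big((\log N)^{-1/2}\big).
\]
For $\Re w\ge0$ we have $H_a(w)\ll(a/\phi(a))^2\ll(\log L)^2$. So by Stirling's formula and Cauchy's estimate, the quotient in the integrand and its derivative are $O((\log L)^2e^{-|\theta|})$. Laplace's method on the interval $|\theta-2\pi j|\le\pi$ gives the contribution
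\[
\frac{\Gamma(w_j)H_a(w_j)}{\Gamma(\kappa)}e^{2\pi ij\kappa L}\sqrt{\frac{2\pi}{\kappa L}}+O\Big(\frac{(\log L)^2e^{-|j|}}L\Big).
\]
Now sum over $j$. By Lemma \ref{Slemma}, the left side is $\gg1/(\sqrt L\log L)$. So the relative error is $O(L^{-1/3})$.
\end{proof}

\begin{proof}[Proof of \eqref{Ssize} and Theorem \ref{t3}]
Let $a\le(\log N)^3$ and fix $\xi>0$. Since $\lambda_a(n)\ge3^{\omega(n)-\omega(a)-\kappa L}$, the $n$ with $\omega(n)>(\kappa+\xi)L$ contribute a negligible amount to $S_a(N)$. So \eqref{rankin} gives the upper bound in \eqref{Ssize}. The lower bound follows from Lemma \ref{Slemma} when $\kappa\ge\xi$. When $\kappa<\xi$ we use instead that the primes contribute $\gg N/\log N$. As $Q$ is uniformly continuous, \eqref{Ssize} follows.

Part (i) follows from \eqref{two} and \eqref{Ssize}, since $Q$ is strictly decreasing on $[0,1]$. So does (ii) when $m(a)$ is at most a fixed $m_0$. If $m(a)>m_0$, then Theorem \ref{t1} gives
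\[
E_a(N)=(1+o(1))S_a(N)+O\big(N(\log N)^{-1+2^{-m_0}}\big).
\]
Also $E_a(N)\gg N/\log N$, because every prime $p\nmid a$ with $p\not\equiv-1\pmod a$ is exceptional. So (ii) holds with an error $O(2^{-m_0})+o(1)$ in the exponent, and $m_0$ is arbitrary.

For (iii), Theorem \ref{t1} with $m=1$ gives $E_a(N)=S_a(N)+o(N)$. The additive function $\log F_a(n)-\omega(n)\log3$ vanishes at primes not dividing $a$. Its mean absolute value up to $N$ is $\ll1+\sum_{p\mid a}(\log p)/p\ll\log L$. Hence
\[
\log\lambda_a(n)=(\omega(n)-\kappa L)\log3+O(L^{1/4})
\]
for all but $o(N)$ integers $n\le N$, and the Erd\H os--Kac theorem gives (iii).

For $a>(\log N)^3$ we have $\kappa>2$, and both (ii) and (iii) follow from $E_a(N)\sim N$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s6}

\noindent Let $\Xi$ be the right side of the estimate in the theorem, and let $M=2^{m(a)}$. If $a\ge(\log N)^{1/20}$, both sides are $\asymp L$ by Theorem \ref{t3}(ii). So assume that $a<(\log N)^{1/20}$, and take $\log y=aL^3$. For $b\mid a$ with $b\ge3$, write $G=G_b$ additively, and let $x$ be the class of $-1$. Put
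\[
q_k=\PP(x\notin D_{[k]}),\qquad W=\sum_{k\ge0}q_k\frac{L^k}{k!}\ge1 .
\]

\subsection{The upper bound}
For $k\le L$, apply \eqref{upper} to the completely multiplicative function equal to $1$ at primes up to $y$ and to $k/L$ at larger primes. It shows that the number of $n\le N$ with exactly $k$ prime factors above $y$ is
\[
\ll\frac{N\log y}{\log N}\sqrt L\,\frac{L^k}{k!} .
\]
For $k=\lfloor L\rfloor$ this bound is $\gg N$, and $q_k$ is non-increasing. So Lemma \ref{transfer} gives $E_b^*(N)\ll NW\sqrt L\log y/\log N$. Since $E_a(N)\le\sum_{b\mid a}E_b^*(N)$, it suffices to prove that $\log W\ll\Xi$.

Let $I$ be the largest integer with $2^I\le\min(M,\sqrt L)$. Given a sequence with $x\notin D_{[k]}$, we select terms in stages $0,1,\dots,I$. Let $\Sigma$ be the set of subset sums of the terms selected so far. Selecting $g$ increases $|\Sigma|$ by $\partial_\Sigma(g)$, and always $\Sigma-\Sigma\subseteq D_{[k]}$.

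In stage $0$ we select terms with $\partial_\Sigma(g)\ge|\Sigma|/2$ for as long as possible. There are at most $3\log a$ of them. In stage $i\ge1$ we select terms with $\partial_\Sigma(g)\ge2^{-i}|G|$ for as long as possible. There are at most $2^i$ of them. Let $\Sigma_i$ be the value of $\Sigma$ at the end of stage $i$. The terms still unselected at that point lie in $B_i$, where
\[
B_0=\{g:\partial_{\Sigma_0}(g)<|\Sigma_0|/2\},\qquad B_i=B_0\cap\{g:\partial_{\Sigma_i}(g)<2^{-i}|G|\}\quad(i\ge1).
\]
We claim that $|B_i|\le24\theta|G|$, where $\theta=2^{-i}$. This is trivial for $i=0$, so let $i\ge1$ and $\Sigma=\Sigma_i$. If $|\Sigma|\le2\theta|G|$, then $|B_0|\le4\theta|G|$ by \eqref{markov}. Otherwise let
\[
B=\{g:\partial_\Sigma(g)<\theta|G|\},\qquad K=\langle B\rangle,\qquad j=\Big\lfloor\frac{|\Sigma|}{2\theta|G|}\Big\rfloor\ge\frac{|\Sigma|}{4\theta|G|}.
\]
On $jB$ we have $\partial_\Sigma<|\Sigma|/2$, and so $|jB|\le2|\Sigma|$ by \eqref{markov}. If $jB\ne K$, then \eqref{ball} gives $|B|\le24\theta|G|$. If $jB=K$, then by \eqref{mean} the set $\Sigma$ fills more than half of some coset of $K$. Hence $K\subseteq\Sigma-\Sigma$, and so $x\notin K$. Lemma \ref{index} now gives $|B|\le|K|\le|G|/M\le\theta|G|$. This proves the claim.

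The set $B_i$ depends only on the terms selected up to stage $i$. We count sequences by first assigning each position to a stage or to the remainder, and then choosing the values stage by stage. The multinomial coefficient cancels the factor $k!$, and we get
\[
W\le\Big(\sum_{u\le3\log a}\frac{L^u}{u!}\Big)\prod_{i=1}^I\Big(\sum_{u\le2^i}\frac{(48L2^{-i})^u}{u!}\Big)\exp(24L2^{-I}).
\]
Since $\sum_{u\le V}w^u/u!\le(ew/V)^V$ for $0<V\le w$, it follows that
\[
\log W\ll\log a\,\log\frac{2L}{\log a}+\sum_{i\le I}2^i\log\frac{48eL}{4^i}+\frac L{2^I}\ll\Xi .
\]

\subsection{The lower bound}
Take $b=a$ and $1\le k\le L$. Choose $k-1$ primes in $(y,N^{1/(2L)}]$, a range over which $\sum1/p\ge L/2$, and then one more prime above $y$. This produces $\gg N(L/2)^{k-1}/(k!\log N)$ integers $n\le N$ with $n_1=1$ and exactly $k$ prime factors. By Lemma \ref{transfer},
\[
1+\frac{E_a(N)\log N}N\gg\frac{q_k}L\Big(\frac L{2k}\Big)^k .
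\]
Let $\chi$ be an odd character of order $M$ modulo $a$. We make three choices of $k$.

If $|\arg\chi(g_i)|<\pi/k$ for all $i$, then $x\notin D_{[k]}$. Hence $q_k\ge(2k)^{-k}$, and $k=\lfloor\sqrt{L/8}\rfloor$ gives the term $\sqrt L$ of $\Xi$.

If $\chi(g_i)=1$ for all $i$, then again $x\notin D_{[k]}$. Hence $q_k\ge M^{-k}$. When $M\le\sqrt L$, the choice $k=\lfloor L/(4M)\rfloor$ gives the term $L/M$.

When $\log a\ge L^{1/3}$, take $k=\lfloor\log\phi(a)/\log3\rfloor$. Then $q_k\ge1/2$ by \eqref{first}, and this gives the third term.

In the cases omitted, the term in question is $O(\sqrt L)$. This proves the estimate.

\subsection{Failure of \eqref{two} for large $m$}
By Linnik's theorem there is a prime $a\le L^{O(1)}$ with $M=2^{m(a)}\ge L$. The group $G_a$ is cyclic, so \eqref{Ca} has a single term. In it $\SG_K=(\log N)^{o(1)}$ by \eqref{tail}, and $(2L/M)^t/t!\le2^t/t!\le e^{-L}$. So the first term of \eqref{two} is $o(N/\log N)$.

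If $\omega(n)$ exceeds a large constant times $\log L$, then $\lambda_a(n)\ge L^2$. So \eqref{rankin} gives
\[
S_a(N)\le\frac N{\log N}\exp\big(O((\log L)^2)\big).
\]
But we have just shown that $\log(E_a(N)\log N/N)\gg\sqrt L$. Hence \eqref{two} fails for these $a$, and the proof of Theorem \ref{t4} is complete.

\end{document}
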